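\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{koebe}{Koebe principle}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}

\title[Invariance of the Collet-Eckmann condition]{A direct proof of the topological invariance of the Collet-Eckmann condition under slow recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multimodal map, Collet-Eckmann condition, slow recurrence, topological conjugacy}

\begin{abstract}
Li, extending a theorem of Luzzatto and Wang, showed that for multimodal interval maps the Collet-Eckmann condition combined with any of several slow recurrence conditions is preserved by topological conjugacy. We give a short proof, based on the time that a critical orbit spends shadowing other critical orbits. For topologically exact maps, the only result we quote is the Koebe principle. Using also the absence of wandering intervals, we remove the exactness hypothesis.
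\end{abstract}

\maketitle

\section{Introduction}

Let $I=[0,1]$; any other compact interval is reduced to this one by an affine change of coordinates. Denote by $\sA$ the class of non-injective $C^1$ maps $f:I\to I$ with the following properties.
\begin{itemize}
\item The set $\Crit(f)$ of zeros of $Df$ is finite, and $f$ is $C^3$ off this set.
\item Each $c\in\Crit(f)$ is non-flat: near $c$ we have $|\psi\circ f|=|\phi|^{\ell_c}$, where $\ell_c>1$ and $\phi,\psi$ are $C^3$ diffeomorphisms of $\mathbb R$ with $\phi(c)=\psi(f(c))=0$.
\item Every periodic point of $f$ is hyperbolic repelling.
\end{itemize}

\begin{definition}
A map $f\in\sA$ satisfies the \emph{Collet-Eckmann condition} (CE) if there are $C>0$ and $\lambda>1$ such that $|Df^n(v)|\ge C\lambda^n$ for every critical value $v$ and every $n\ge0$.
\end{definition}

This condition is a topological invariant of $S$-unimodal maps \cite{NP}, but not of maps with several critical points \cite{PRS}. Luzzatto and Wang \cite{LW} recovered invariance by adding a slow recurrence hypothesis. They work with negative Schwarzian derivative and make a detailed analysis of cylinder sets. Li \cite{Li} treated the class $\sA$ and several other recurrence conditions. His proof rests on the work of Rivera-Letelier \cite{RL}, which shows that CE implies exponential shrinking of all pull-backs, that this shrinking is equivalent to the Topological Collet-Eckmann condition, and that conjugacies between such maps are H\"older. Bylund \cite{By} follows the same route for rational maps.

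The proof given here for interval maps uses none of these results. It quotes only the Koebe principle and, for maps that are not topologically exact, the absence of wandering intervals.

\subsection{Statement of results}
Write $d_f(x)$ for the distance from $x$ to $\Crit(f)$. We say that $f,g\in\sA$ are \emph{conjugate preserving critical points} if there is a homeomorphism $h$ of $I$ with $h\circ f=g\circ h$ and $h(\Crit(f))=\Crit(g)$.

\begin{definition}
A map $f\in\sA$ has \emph{stretched exponential}, \emph{subexponential}, or \emph{polynomial recurrence} if, for all $c\in\Crit(f)$ and $n\ge1$, we have respectively
\begin{align*}
d_f(f^n(c))&\ge C\exp(-n^\beta)&&\text{for some $\beta\in(0,1)$ and some $C>0$},\\
d_f(f^n(c))&\ge C_\beta\exp(-\beta n)&&\text{for every $\beta>0$ and some $C_\beta>0$},\\
d_f(f^n(c))&\ge Cn^{-\beta}&&\text{for some $\beta>0$ and some $C>0$}.
\end{align*}
\end{definition}

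\begin{theorem}\label{t:main}
Let $f,g\in\sA$ be conjugate preserving critical points. If $f$ satisfies CE and has stretched exponential, subexponential, or polynomial recurrence, then $g$ satisfies CE and has recurrence of the same kind.
\end{theorem}

This contains Theorems 1.1, 1.2 and 1.3 of \cite{Li}, where the maps are also assumed to be topologically exact.

\begin{definition}
A map $f\in\sA$ has \emph{slow recurrence} if for every $c\in\Crit(f)$,
\[
\lim_{\delta\to0^+}\ \liminf_{n\to\infty}\ \frac1n\sum_{\substack{1\le j\le n\\ d_f(f^j(c))<\delta}}\log d_f(f^j(c))=0 .
\]
\end{definition}

The next statement is the theorem of Luzzatto and Wang, in the form of \cite[Theorem 1.4]{Li}.

\begin{theorem}\label{t:lw}
Let $f,g\in\sA$ be conjugate preserving critical points. If $f$ satisfies CE and has slow recurrence, then so does $g$.
\end{theorem}

\begin{remark}
Let $s_n$ be the time for which the $n$th point of a critical orbit shadows a critical point. We show that CE and subexponential recurrence give
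\[
s_0+\dots+s_{n-1}=O(n)\qquad\text{and}\qquad s_n=o(n).
\]
These bounds pass through the conjugacy, and they imply CE for the second map. Two observations keep the proof short. First, the elementary inequality \eqref{e:key} converts CE into a bound for shadowing times, with no distortion estimate. Second, only critical orbits need to be followed, and along them CE itself bounds the average depth of the returns.

The other ideas are borrowed. Comparing a shadowing time with the depth of a return is the approach of \cite{LW}. Counting shadows to find times of bounded criticality, and deducing exponential shrinking from these times, is due to Przytycki and Rohde \cite{PR}; see \cite{NP} for interval maps. Step~2 in the proof of Proposition~\ref{p:back} is a form of the standard macroscopic Koebe principle. Step~4 follows \cite[Proposition 3.4]{Li} and \cite[Lemma 4.5]{P}. We prove what we need of each.
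\end{remark}

\subsection{Organization}
Section~\ref{s:prelim} introduces shadowing times and records two distortion lemmas. Theorem~\ref{t:main} is proved in Section~\ref{s:main} and Theorem~\ref{t:lw} in Section~\ref{s:lw}. Appendix~\ref{s:rat} adapts the argument to rational maps, where one further theorem has to be quoted.

\section{Preliminaries}\label{s:prelim}

Intervals are non-degenerate subintervals of $I$, and $|J|$ is the length of $J$. We write $B(x,\rho)=\{y\in I:|y-x|<\rho\}$, so that $|B(x,\rho)|\ge\min\{\rho,1\}$. For $f\in\sA$ put
\[
M_f=\max|Df|>1,\qquad R_f(x)=-\log d_f(x)\in[0,\infty].
\]

\subsection{Shadowing times}
We say that $f$ is \emph{expansive at scale $r>0$} if for every $\eps>0$ there is $N\ge1$ such that $|f^n(J)|>r$ whenever $|J|\ge\eps$ and $n\ge N$.

The \emph{shadowing time} $s_{f,r}(y)$ is the least integer $s\ge0$ such that $|f^k(J)|>r$ for every $k\ge s$ and every interval $J$ containing both $y$ and a critical point. It is $\infty$ if there is no such integer. Decreasing $r$ preserves expansiveness and does not increase shadowing times. Taking for $J$ the segment from $y$ to the nearest critical point gives
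\begin{equation}\label{e:lip}
R_f(y)\le s_{f,r}(y)\log M_f+\log(1/r).
\end{equation}

We use the following standard fact: \emph{for $f\in\sA$, every interval has an iterate containing a critical point.} If $f$ is topologically exact, meaning that every interval is eventually mapped onto $I$, this is obvious. In general, an interval with no such iterate is wandering or consists of points asymptotic to periodic orbits \cite[Lemma II.3.1]{MS}. There are no wandering intervals \cite[Chapter IV, Theorem A]{MS}, \cite{SV}. Since periodic orbits are repelling, only countably many points are asymptotic to them.

\subsection{Distortion lemmas}

\begin{lemma}\label{l:step}
For $f\in\sA$ there are $L,\ell\ge1$ such that for all intervals $J\subset J'$ and all $x\in J$,
\[
\text{\rm(a)}\ \ |f(J)|\ge \frac{|Df(x)|\,|J|}{L},\qquad
\text{\rm(b)}\ \ |f(J)|\ge \frac{|J|^\ell}{L},\qquad
\text{\rm(c)}\ \ \frac{|f(J')|}{|f(J)|}\le L\Big(\frac{|J'|}{|J|}\Big)^{\ell}.
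\]
\end{lemma}

\begin{proof}
Implied constants depend only on $f$, and products run over $\Crit(f)$. By non-flatness, $|Df(y)|\asymp\prod_c|y-c|^{\ell_c-1}$ on $I$. We claim that
\begin{equation}\label{e:length}
|f(J)|\asymp|J|\prod_c\big(|x-c|+|J|\big)^{\ell_c-1}.
\end{equation}
The upper bound is the mean value theorem. For the lower bound, cut $J$ at the critical points and take the middle third of the longest piece. This interval has length $\gtrsim|J|$, the map $f$ is monotone on it, and its points $y$ satisfy $|y-c|\gtrsim|y-c|+2|J|\ge|x-c|+|J|$ for every $c$. The three inequalities follow from \eqref{e:length}, with $\ell=1+\sum_c(\ell_c-1)$.
\end{proof}

The \emph{distortion} of a map $F$ on $V$ is $\sup_{z,z'\in V}|DF(z)|/|DF(z')|$. We quote the following from \cite[Theorem C(2)]{SV}; see also \cite[Theorem A]{LS}.

\begin{koebe}
For $g\in\sA$ there are $\xi,K_0>0$ such that, if $g^k$ maps an interval $W$ diffeomorphically onto $(y-\rho,y+\rho)$ with $\rho\le\xi$, then its distortion on $W\cap g^{-k}(B(y,\rho/2))$ is at most $K_0$.
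\end{koebe}

The next lemma restates this so as to allow pull-backs that meet $\partial I$.

\begin{lemma}\label{l:koebe}
For $g\in\sA$ there are $\kappa\in(0,1)$ and $K>1$ with the following property. Let $x\in I$, $k\ge1$, $\rho>0$, and for $0\le j\le k$ let $W_j$ be the component of $g^{-(k-j)}(B(g^k(x),\rho))$ containing $g^j(x)$. Suppose that every $W_j$ has length at most $\kappa$ and that $W_0,\dots,W_{k-1}$ avoid $\Crit(g)$. Then, with $\Lambda=|Dg^k(x)|$,
\begin{enumerate}
\item[(a)] $B(x,\rho/(K\Lambda))\subset W_0$;
\item[(b)] $|J|\le K|g^k(J)|/\Lambda$ for every interval $J\ni x$ with $|g^k(J)|<\rho/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V\subset W_0$ be the component of $g^{-k}(B(g^k(x),\rho/2))$ containing $x$. It contains the intervals $J$ in (b), and its boundary points relative to $I$ are mapped to distance $\rho/2$ from $g^k(x)$. So both claims follow from a uniform bound for the distortion of $g^k$ on $V$.

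If $j<k$ and $W_j$ avoids $\partial I$, then $g$ maps $W_j$ diffeomorphically onto $W_{j+1}$, which therefore avoids $\partial I$ too. Let $a$ be the first index for which $W_a$ avoids $\partial I$, or $a=k$ if there is none. For $\kappa\le\xi$, the Koebe principle bounds the distortion of $g^{k-a}$ on $g^a(V)$.

For $j<a$, the interval $W_j$ contains a non-critical point $p_j\in\partial I$. If $\kappa$ is small, then $\log|Dg|$ is uniformly Lipschitz on these intervals, and $g(p_j)=p_{j+1}$ for $j<a-1$. As $\partial I$ has only two points, $p_j$ is fixed by $g^2$ for $1\le j<a-2$. It is repelling, so for small $\kappa$ we get $|W_j|\le\theta|W_{j+2}|$, with $\theta<1$ depending only on $g$. Hence $\sum_{j<a}|W_j|$ is uniformly bounded, and so is the distortion of $g^a$ on $W_0$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

Theorem~\ref{t:main} follows from two propositions. The first is applied to $f$ and the second to $g$.

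\begin{proposition}\label{p:forth}
If $f\in\sA$ satisfies CE, then there are $r,A>0$ such that
\begin{enumerate}
\item[(i)] $f$ is expansive at scale $r$;
\item[(ii)] $s_{f,r}(y)\le A(1+R_f(y))$ for every $y\in I$;
\item[(iii)] $\sum_{j<n}R_f(f^j(v))\le An$ for every critical value $v$ and every $n\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C,\lambda$ be given by CE, put $M=M_f$, and choose $\alpha>0$ with $M^\alpha<\lambda$. There is $\delta\in(0,1)$ such that
\begin{equation}\label{e:key}
|f(J)|\ge\lambda^{-1}|Df(x)|^{1+\alpha}|J|\qquad\text{whenever $x\in J$ and $|J|\le\delta$.}
\end{equation}
Indeed, if $|Df(x)|^\alpha\le\lambda/L$, this follows from Lemma~\ref{l:step}(a). At all other points $|Df(x)|$ is bounded away from zero. So for small $\delta$, uniform continuity of $Df$ gives $|Df|\ge\lambda^{-1}M^\alpha|Df(x)|$ on $J$, which implies \eqref{e:key}.

Let $J$ contain a critical point $c$, and suppose that $|f^i(J)|\le\delta$ for $1\le i\le k$. Apply \eqref{e:key} at $f(c),\dots,f^k(c)$, and then use CE and Lemma~\ref{l:step}(b):
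\[
1\ge|f^{k+1}(J)|\ge\lambda^{-k}|Df^k(f(c))|^{1+\alpha}|f(J)|\ge C^{1+\alpha}L^{-1}\lambda^{\alpha k}|J|^\ell .
\]
Thus there is $A$, depending only on $f$, such that every interval $J$ containing a critical point satisfies
\begin{equation}\label{e:escape}
|f^t(J)|>\delta\quad\text{for some } 1\le t\le A\big(1+\log(1/|J|)\big).
\end{equation}

Every interval has an iterate containing a critical point, and hence a later iterate longer than $\delta$. Apply this to the elements of a finite partition of $I$ of mesh less than $\eps/2$. We obtain $N(\eps)$ such that every $J$ with $|J|\ge\eps$ has $|f^t(J)|>\delta$ for some $1\le t\le N(\eps)$. In particular, once an interval is longer than $\delta$, it is again so at least once in every $N(\delta)$ iterates. As $f$ is $M$-Lipschitz, from then on it is always longer than $r:=\delta M^{-N(\delta)}$. This proves (i). Together with \eqref{e:escape} it proves (ii), because an interval containing $y$ and a critical point has length at least $d_f(y)$.

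Finally, non-flatness gives $|Df|\le L'd_f^{\,\gamma}$ for some $L',\gamma>0$. Hence
\[
\gamma\sum_{j<n}R_f(f^j(v))\le n\log L'-\log|Df^n(v)|\le n\log L'-\log C,
\]
which is (iii) after increasing $A$.
\end{proof}

\begin{proposition}\label{p:back}
Let $g\in\sA$ be expansive at scale $r$, and let $x\in I$. Suppose that the numbers $s_j=s_{g,r}(g^j(x))$ are finite and satisfy
\[
\sum_{j<n}s_j=O(n)\qquad\text{and}\qquad s_n=o(n).
\]
Then there are $C>0$ and $\lambda>1$ such that $|Dg^n(x)|\ge C\lambda^n$ for all $n\ge0$.
\end{proposition}

\begin{proof}
Let $L,\ell,\kappa,K$ be the constants of Lemmas~\ref{l:step} and~\ref{l:koebe} for $g$. After decreasing $r$, we may assume that $|J|\le\kappa$ whenever $|g^n(J)|\le r$ for some $n\ge0$. This follows from expansiveness for large $n$, and from Lemma~\ref{l:step}(b) for the finitely many others.

Put $x_j=g^j(x)$. For $0\le j\le m$, let $T^m_j$ be the component of $g^{-(m-j)}(B(x_m,r/2))$ containing $x_j$. Then $|T_j^m|\le\kappa<1$, and by the definition of $s_j$,
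\begin{equation}\label{e:shadow}
T_j^m\cap\Crit(g)\neq\emptyset\quad\Longrightarrow\quad m<j+s_j .
\end{equation}

\smallskip\noindent
\emph{Step 1: good times.} Choose an integer $D\ge1$ with $\sum_{j<n}s_j\le Dn/2$ for all $n$. Call $m\ge1$ \emph{good} if at most $D$ of the intervals $T^m_0,\dots,T^m_{m-1}$ meet $\Crit(g)$. By \eqref{e:shadow}, at most $Dn/2$ pairs $j<m\le n$ have $T_j^m\cap\Crit(g)\ne\emptyset$. So at least half of the integers in $[1,n]$ are good.

\smallskip\noindent
\emph{Step 2: doubling.} We find $\eps>0$ such that, for every good $m$ and every interval $J\ni x$,
\begin{equation}\label{e:double}
|g^m(J)|\le\eps\quad\Longrightarrow\quad B(x,2|J|)\subset T_0^m .
\end{equation}
Write $T_j=T_j^m$ and $\rho_j=|g^j(J)|$. Say that $j$ has \emph{room} $\tau$ if $B(x_j,\tau\rho_j)\subset T_j$. Since $m$ is good, $[0,m]$ splits into at most $2D+1$ blocks $[a,b]$, in each of which either $b=a+1$ or $T_a,\dots,T_{b-1}$ avoid $\Crit(g)$. Let $\tau\ge2$ and put
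\[
\Phi(\tau)=\max\{2L(2\tau)^\ell,\,K^2\tau\}.
\]
We claim that if $b$ has room $\Phi(\tau)$, then $a$ has room $\tau$.

Suppose first that $b=a+1$. The interval $J'=B(x_a,\tau\rho_a)$ contains $g^a(J)$ and has length at most $2\tau\rho_a$. Lemma~\ref{l:step}(c) gives $|g(J')|<\Phi(\tau)\rho_b$. So $g(J')\subset T_b$, and $J'\subset T_a$.

In the other case, apply Lemma~\ref{l:koebe} to the point $x_a$, with $k=b-a$ and $\rho=K^2\tau\rho_b$. The pull-backs in question lie in $T_a,\dots,T_b$, so its hypotheses hold. Part (b) gives $\tau\rho_a\le\tau K\rho_b/\Lambda=\rho/(K\Lambda)$, and then part (a) gives $B(x_a,\tau\rho_a)\subset T_a$. This proves the claim.

Let $\tau_*$ be the image of $2$ under the $(2D+1)$th iterate of $\Phi$, and put $\eps=r/(2\tau_*)$. If $\rho_m\le\eps$, then $m$ has room $\tau_*$, so $0$ has room $2$. This is \eqref{e:double}.

\smallskip\noindent
\emph{Step 3: exponential shrinking at $x$.} Let $N$ be given by expansiveness for this $\eps$. Suppose that $m$ is good and $m'\ge m+N$. Since $|g^{m'}(T_0^{m'})|\le r$, we have $|g^m(T_0^{m'})|<\eps$. So \eqref{e:double} gives $|T_0^{m'}|\le\frac12|T_0^m|$. By Step 1, the range $[1,n-N]$ contains at least $(n-N)/(2N)$ good times at mutual distances at least $N$. Therefore
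\begin{equation}\label{e:shrink}
|T_0^n|\le 2^{-(n-N)/(2N)}\qquad\text{for all $n$.}
\end{equation}

\smallskip\noindent
\emph{Step 4: the derivative.} For $n\ge1$, put $q=\max_{j<n}s_j$ and $\rho=M_g^{-q}r/2$. Then $g^q$ maps $B(x_n,\rho)$ into $B(x_{n+q},r/2)$, so the pull-back of $B(x_n,\rho)$ containing $x_j$ lies in $T_j^{n+q}$. By \eqref{e:shadow}, it avoids $\Crit(g)$ for $j<n$. Lemma~\ref{l:koebe}(a) and \eqref{e:shrink} now give
\[
|Dg^n(x)|\ge\frac{\rho}{K\,|T_0^{n+q}|}\ge\frac{r}{2K}\,M_g^{-q}\,2^{(n-N)/(2N)} .
\]
Since $q=o(n)$, the proposition holds for any $\lambda\in(1,2^{1/(2N)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $h$ be the conjugacy, and let $r,A$ be given by Proposition~\ref{p:forth} for $f$. Choose $r'>0$ such that $|J|>r$ implies $|h(J)|>r'$. As $h$ is uniformly continuous, $g$ is expansive at scale $r'$. As $h$ preserves critical points,
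\begin{equation}\label{e:s}
s_{g,r'}(h(y))\le s_{f,r}(y)\le A(1+R_f(y))\qquad(y\in I).
\end{equation}

Let $v$ be a critical value of $f$. The numbers $R_f(f^n(v))$ are finite, and each of the three recurrence conditions implies that they are $o(n)$. By \eqref{e:s} and Proposition~\ref{p:forth}(iii), the point $x=h(v)$ satisfies the hypotheses of Proposition~\ref{p:back}. Every critical value of $g$ has this form, so $g$ satisfies CE.

By \eqref{e:lip} for $g$ and \eqref{e:s}, there is $A'>0$ such that
\begin{equation}\label{e:R}
R_g(h(y))\le A'(1+R_f(y))\qquad(y\in I).
\end{equation}
The three recurrence conditions say that the depths $R_f(f^n(c))$ are finite and are, respectively, $O(n^\beta)$ for some $\beta<1$, $o(n)$, and $O(\log n)$. By \eqref{e:R}, each of them passes to $g$.
\end{proof}

\section{Proof of Theorem~\ref{t:lw}}\label{s:lw}

Fix $c\in\Crit(f)$ and put $R_j=R_f(f^j(c))$, which is finite for $j\ge1$ by CE. Slow recurrence says that for every $\eps>0$ there is $t\ge1$ such that
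\[
\sum_{1\le j\le n,\ R_j>t}R_j\le\eps n\qquad\text{for all large $n$.}
\]
In particular $R_n\le\max\{t,\eps n\}$ for large $n$. So $f$ has subexponential recurrence, and $g$ satisfies CE by Theorem~\ref{t:main}.

Put $R'_j=R_g(g^j(h(c)))$. By \eqref{e:R}, if $R'_j>A'(1+t)$, then $R_j>t\ge1$ and $R'_j\le2A'R_j$. For large $n$, the sum of these $R'_j$ over $1\le j\le n$ is thus at most $2A'\eps n$. Hence $g$ has slow recurrence.\qed

\appendix
\section{Rational maps}\label{s:rat}

The argument also yields the complex analogue \cite[Theorem A.1]{Li}. Here the simplification is only partial: we have no elementary proof of expansiveness on the sphere, so we quote one more theorem. The preceding sections do not depend on it.

We use the spherical metric, scaled to have diameter $1$. For a rational map $f$, define $d_f$, the recurrence conditions and the derivative bound in CE using only the critical points in the Julia set $\mathcal J(f)$. As part of CE, we require the periodic points in $\mathcal J(f)$ to be repelling. The quoted theorem is the following \cite{PR,PRS}: \emph{if $f$ satisfies CE, then there are $r_0>0$ and $\mu>1$ such that, for $y\in\mathcal J(f)$ and $n\ge1$, every component of $f^{-n}(B(y,r_0))$ has diameter at most $\mu^{-n}$.}

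\begin{theorem}
Theorems~\ref{t:main} and~\ref{t:lw} hold for rational maps $f,g$ of degree at least $2$ that are conjugate by a homeomorphism of the sphere.
\end{theorem}

\begin{proof}
The conjugacy preserves Julia sets, critical points, and repelling periodic points \cite[\S8]{Mi}. We may assume that $\mathcal J(f)$ contains a critical point, since otherwise nothing remains to be proved. Throughout, take base points in the Julia set. Read ``interval'' as ``connected set with more than one point that meets the Julia set'', and $|J|$ as the diameter. Define shadowing times using the critical points in the Julia set.

For $r<r_0$, parts (i) and (ii) of Proposition~\ref{p:forth} are immediate from the quoted theorem, and (iii) has the same proof as before.

The proof of Proposition~\ref{p:back} uses only Lemma~\ref{l:koebe}, Lemma~\ref{l:step}(b), and Lemma~\ref{l:step}(c) with $J'$ a ball. Take $\kappa$ less than the distance from $\mathcal J(g)$ to any critical point outside it. For small $\kappa$, Lemma~\ref{l:koebe} is then the classical Koebe theorem for the inverse of $g^k:W_0\to W_k$.

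For Lemma~\ref{l:step} it suffices to check \eqref{e:length} for $g$, with $\ell_c$ the local degree and the product taken over all critical points. The upper bound follows by integrating along geodesics from $x$. For the lower bound, connectedness gives $y\in J$ at distance $\gtrsim|J|$ from every critical point. For a small $\eta>0$ depending only on $g$, the map $g$ is univalent on $B(y,2\eta|J|)$, and $J$ contains a point at distance $\eta|J|$ from $y$. By Koebe's theorem $|g(J)|\gtrsim|Dg(y)|\,|J|$, which gives the lower bound as before.

The deduction of the two theorems from the two propositions is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{By} M.~Bylund, \emph{Equivalence of Collet-Eckmann conditions for slowly recurrent rational maps}, arXiv:2209.05237.

\bibitem{Li} H.~Li, \emph{Topological invariance of the Collet-Eckmann condition for one-dimensional maps}, Nonlinearity \textbf{30} (2017); arXiv:1607.02010.

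\bibitem{LS} S.~Li and W.~Shen, \emph{An improved real $C^k$ Koebe principle}, Ergodic Theory Dynam. Systems \textbf{30} (2010).

\bibitem{LW} S.~Luzzatto and L.~Wang, \emph{Topological invariance of generic non-uniformly expanding multimodal maps}, Math. Res. Lett. \textbf{13} (2006), 343--357.

\bibitem{MS} W.~de Melo and S.~van Strien, \emph{One-dimensional dynamics}, Springer, 1993.

\bibitem{Mi} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{NP} T.~Nowicki and F.~Przytycki, \emph{Topological invariance of the Collet-Eckmann property for $S$-unimodal maps}, Fund. Math. \textbf{155} (1998), 33--43.

\bibitem{P} F.~Przytycki, \emph{H\"older implies Collet-Eckmann}, Ast\'erisque \textbf{261} (2000), 385--403.

\bibitem{PRS} F.~Przytycki, J.~Rivera-Letelier and S.~Smirnov, \emph{Equivalence and topological invariance of conditions for non-uniform hyperbolicity in the iteration of rational maps}, Invent. Math. \textbf{151} (2003), 29--63.

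\bibitem{PR} F.~Przytycki and S.~Rohde, \emph{Porosity of Collet-Eckmann Julia sets}, Fund. Math. \textbf{155} (1998), 189--199.

\bibitem{RL} J.~Rivera-Letelier, \emph{Asymptotic expansion of smooth interval maps}, Ast\'erisque \textbf{416} (2020); arXiv:1204.3071.

\bibitem{SV} S.~van Strien and E.~Vargas, \emph{Real bounds, ergodicity and negative Schwarzian for multimodal maps}, J. Amer. Math. Soc. \textbf{17} (2004), 749--782.

\end{thebibliography}

\end{document}
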